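\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Hk}{\mathscr{H}_k}
\newcommand{\SOn}{{\rm SO}(n)}
\newcommand{\On}{{\rm O}(n)}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\rot}{{\rm rot}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Convc}{{\rm Conv}_{\rm c}(\R^n)}
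\newcommand{\infconv}{\mathbin{\Box}}
\newcommand{\sq}{\mathbin{\vcenter{\hbox{\rule{.4ex}{.4ex}}}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Equality and stability for outer linearizations]{Equality and stability in the extremal principle for generalized outer linearizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoehner and Mussnig extended an extremal property of the ball, due to Schneider, to coercive convex functions. Their theorem concerns concave functionals and slope sets that are restricted in terms of the function. We prove it for arbitrary slope sets and quasi-concave functionals. For concave functionals we replace the best rotation by the mean over all rotations, and for strictly concave functionals we characterize equality for each slope set.

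We then consider slopes on at most $N$ rays, which correspond to circumscribed polytopes with at most $N$ facets. For every dimension $n\geq 2$, every $N\geq n+1$ and every intrinsic volume, we show that only translates of radial functions are extremal, and we prove a stability estimate with the optimal exponent. We also obtain a sharp quantitative form of Schneider's inequality for circumscribed polytopes. In particular, a characterization of the ball that B\"or\"oczky and Schneider proved for simplices holds for any number of facets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Circumscribed polytopes and the ball}
By Urysohn's inequality, balls have the largest volume among convex bodies of given mean width. Schneider \cite{S67} discovered that balls remain extremal when each body is replaced by its best circumscribed polytope of a prescribed kind.

Let $n\geq2$, and let $\Kn$ be the set of nonempty compact convex subsets of $\Rn$. We write $B_n$ for the unit ball, $\sigma$ for the uniform probability measure on $\Sp$, and $h_K$ for the support function of $K\in\Kn$. The centered ball with the same mean width as $K$ is $K_\rot=(\int h_K\dint\sigma)B_n$. If $U\subseteq\Sp$ has positive hull $\pos(U)=\Rn$, put
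\[
P(K,U)=\{x\in\Rn:\,\langle x,u\rangle\leq h_K(u)\text{ for all }u\in U\}.
\]
For a family $\U$ of such sets, let $\Phi^*(K,\U)$ be the infimum of $\Phi(P(\vartheta K,U))$ over $\vartheta\in\SOn$ and $U\in\U$.

\begin{thmx}[Schneider \cite{S67}]\label{thm:S}
If $\Phi\colon\Kn\to\R$ is upper semicontinuous, concave and increasing, then $\Phi^*(K,\U)\leq\Phi^*(K_\rot,\U)$ for all $K$ and $\U$.
\end{thmx}

The basic example is the family $\U_N$ of positively spanning sets of at most $N$ unit vectors, where $N\geq n+1$. It leads to circumscribed polytopes with at most $N$ facets.

\subsection{The principle for convex functions}
Let $\Convc$ be the space of proper, lower semicontinuous, coercive, convex functions $\psi\colon\Rn\to(-\infty,\infty]$, with the topology of epi-convergence. Denote the Legendre--Fenchel transform by $\Leg$. Hoehner and Mussnig \cite{HM} replace $P(K,U)$ by the \emph{generalized outer linearization}
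\[
q_{\psi,Y}(x)=\sup\nolimits_{y\in Y}\big(\langle x,y\rangle-\Leg\psi(y)\big)
\]
with slope set $Y\subseteq\Rn$. They replace $K_\rot$ by the \emph{rotational epi-symmetrization} $\psi_\rot\in\Convc$, which is determined by
\begin{equation}\label{eq:rot}
\Leg\psi_\rot(y)=\int_{\SOn}\Leg\psi(\vartheta^{-1}y)\dint\vartheta,\qquad y\in\Rn;
\end{equation}
see \cite[Lemma 4.1]{HM}. All Haar measures have total mass one. For a family $\Y$ of slope sets, put
\[
\Phi^*(\psi,\Y)=\inf\{\Phi(q_{\psi\circ\vartheta^{-1},Y}):\,\vartheta\in\SOn,\ Y\in\Y\}.
\]
Concavity of $\Phi$ now refers to the combination $(1-t)\sq\psi_0\infconv t\sq\psi_1$, whose conjugate is $(1-t)\Leg\psi_0+t\Leg\psi_1$. A concave functional may take one of the values $\pm\infty$, but not both.

\begin{thmx}[Hoehner and Mussnig {\cite[Theorem 2.2]{HM}}]\label{thm:HM}
Let $\Phi\colon\Convc\to[-\infty,\infty]$ be upper semicontinuous, concave and monotone decreasing, and let $\psi\in\Convc$. Suppose that every $Y\in\Y$ has a positively spanning subset inside the largest open centered ball contained in $\dom(\Leg\psi)$. Then $\Phi^*(\psi,\Y)\leq\Phi^*(\psi_\rot,\Y)$.
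\end{thmx}

\subsection{The equality problem}
Both theorems are proved by passing to a limit of rotation means, and the equality cases are left open. It is noted in \cite{HM} that no characterization seems to be available even for Theorem~\ref{thm:S}.

The closest earlier results concern the mean width and the family $\U_N$. Schneider \cite{S71b} showed that in the plane only discs are extremal. B\"or\"oczky and Schneider \cite{BS} proved that only balls are extremal for circumscribed simplices, that is, for $N=n+1$. They also showed that for circumscribed parallelepipeds the extremal bodies are those of constant width. The strategy of using optimality in every rotated position, together with harmonic analysis, comes from these papers and from the theory of rotors \cite{S71a,Gr}.

For $n\geq3$ and general $N$, the optimal polytopes around the ball are unknown. We get around this with an identity whose terms have the same sign for every configuration of normals (Lemma~\ref{le:trace}). This settles the equality problem for $\U_N$, and for its functional analogue, for all intrinsic volumes. It also leads to sharp stability estimates.

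\subsection{Overview of the paper}
The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:prelim} collects the known facts that we use. Section~\ref{sec:general} treats arbitrary slope sets. In Section~\ref{sec:major} we construct linear upper bounds for intrinsic volumes of circumscribed polytopes, and in Section~\ref{sec:stab} we use them to prove the stability theorems. Section~\ref{sec:ex} contains examples showing that the hypotheses are needed and that the exponents are optimal.

\section{Main results}\label{sec:main}

As in \cite[Section 6]{HM}, we set $\Phi(q)=\infty$ if $q\notin\Convc$. Then $\Phi^*(\psi,\Y)$ is defined for every family $\Y$ of subsets of $\Rn$. We call $\Phi$ \emph{quasi-concave} if
\[
\Phi((1-t)\sq\psi_0\infconv t\sq\psi_1)\geq\min\{\Phi(\psi_0),\Phi(\psi_1)\}
\]
for all $\psi_0,\psi_1\in\Convc$ and $t\in(0,1)$. Since slope sets need not be measurable, we use the upper integral $\int^*$.

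\begin{theorem}\label{thm:general}
Let $\Phi\colon\Convc\to[-\infty,\infty]$ be upper semicontinuous and monotone decreasing, and let $\psi\in\Convc$.
\begin{enumerate}[\rm(a)]
\item If $\Phi$ is quasi-concave, then
\begin{equation}\label{eq:main}
\Phi^*(\psi,\Y)\leq\Phi^*(\psi_\rot,\Y)
\end{equation}
for every family $\Y$ of subsets of $\Rn$. Semicontinuity is not needed if all members of $\Y$ are finite.
\item If $\Phi$ is concave, then for every $Y\subseteq\Rn$,
\[
\int^*_{\SOn}\Phi(q_{\psi\circ\vartheta^{-1},Y})\dint\vartheta\leq\Phi(q_{\psi_\rot,Y}).
\]
\end{enumerate}
\end{theorem}

In general, none of the three hypotheses on $\Phi$ in (a) can be omitted; see Section~\ref{ss:hyp}.

A \emph{translate} of $\psi$ is a function $\psi(\cdot-z)$ with $z\in\Rn$. We call a concave, translation invariant functional $\Phi$ \emph{strictly concave} if
\[
\Phi(\psi_0)=\Phi(\psi_1)=\Phi\big(\tfrac12\sq(\psi_0\infconv\psi_1)\big)\in\R
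\]
implies that $\psi_1$ is a translate of $\psi_0$. An example is $\log J$, where $J(\psi)=\int e^{-\psi}\dint x$ is the total mass. This follows from Dubuc's equality conditions \cite{Du} for the Pr\'ekopa--Leindler inequality.

\begin{theorem}\label{thm:equality}
Let $\Phi$ be upper semicontinuous, monotone decreasing and strictly concave. Suppose that $\Phi^*(\psi_\rot,\Y)$ is finite and attained at $Y\in\Y$. If equality holds in \eqref{eq:main}, then for every $\vartheta\in\SOn$ there is $z_\vartheta\in\Rn$ such that
\begin{equation}\label{eq:rotor}
\Leg\psi(\vartheta^{-1}y)=\Leg\psi_\rot(y)+\langle z_\vartheta,y\rangle\qquad\text{for all }y\in Y.
\end{equation}
For $\Y=\{Y\}$, this condition is also sufficient for equality.
\end{theorem}

Condition \eqref{eq:rotor} is the functional form of being a rotor, that is, a body that can be turned inside a polytope while touching all facets. Taking $Y=\Rn$ gives the equality cases in the functional Urysohn inequality \cite[Theorem 9.1]{HM}: if $J(\psi)=J(\psi_\rot)>0$, then $\psi$ is a translate of $\psi_\rot$. Both theorems also hold for $n=1$, with the same proofs and ${\rm O}(1)$ in place of $\SOn$.

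\medskip

Next, we let the slope set vary. For $U\in\U_N$ let $Y_U=\{ru:\,r\geq0,\ u\in U\}$, and put $\Y_N=\{Y_U:\,U\in\U_N\}$. We will see that $q_{\psi,Y_U}$ arises from $\psi$ by replacing each sublevel set $K$ by $P(K,U)$. For $1\leq j\leq n$, let $V_j$ be the $j$th intrinsic volume. Its functional version \cite{BCF,MR} is
\[
W_j(\psi)=\int_{\min\psi}^\infty V_j(\{\psi\leq t\})\,e^{-t}\dint t ,
\]
and $W_n=J$. By \eqref{eq:rot} at the origin, $\min\psi_\rot=\min\psi$. Write $\{\psi_\rot\leq t\}=\rho(t)B_n$ for $t\geq\min\psi$. If $\dom(\psi)$ is not a single point, we measure the asymmetry of $\psi$ by
\[
d_j(\psi)=\inf_{z\in\Rn}\frac{\int_{\min\psi}^\infty\|h_{\{\psi\leq t\}-z}-\rho(t)\|_1\,\rho(t)^{j-1}e^{-t}\dint t}{\int_{\min\psi}^\infty\rho(t)^je^{-t}\dint t},
\]
where $\|\cdot\|_p$ is the norm of $L^p(\sigma)$. The infimum is attained, so $d_j(\psi)=0$ exactly when $\psi$ is a translate of $\psi_\rot$.

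\begin{theorem}\label{thm:functions}
Let $n\geq2$, $N\geq n+1$ and $1\leq j\leq n$. There is $c=c(n,N)>0$ such that
\begin{equation}\label{eq:functions}
W_j^*(\psi,\Y_N)\leq\big(1-c\,d_j(\psi)^2\big)\,W_j^*(\psi_\rot,\Y_N)
\end{equation}
for every $\psi\in\Convc$ whose domain is not a single point. In particular, $W_j^*(\psi,\Y_N)=W_j^*(\psi_\rot,\Y_N)$ if and only if $\psi$ is a translate of $\psi_\rot$. For $j=n$, one may replace $d_n(\psi)$ by
\[
\inf_{z\in\Rn}\frac1{J(\psi_\rot)}\int_{\Rn}\big|e^{-\psi(x+z)}-e^{-\psi_\rot(x)}\big|\dint x.
\]
The exponent $2$ is optimal for all $n$, $N$ and $j$.
\end{theorem}

For convex bodies, we also control the gradient of the support function. Let $R_j(K)=(V_j(K)/V_j(B_n))^{1/j}$. Thus $R_1(K)$ is the radius of $K_\rot$, and $R_2(K)\leq R_1(K)$, with equality only for balls and points. Theorem~\ref{thm:S} gives $R_j^*(K,\U_N)\leq R_j^*(B_n,\U_N)R_1(K)$, and this can be improved as follows.

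\begin{theorem}\label{thm:bodies}
Let $n\geq2$, $N\geq n+1$ and $1\leq j\leq n$. There is $c=c(n,N)>0$ such that
\begin{equation}\label{eq:bodies}
R_j^*(K,\U_N)\leq R_j^*(B_n,\U_N)\big((1-c)R_1(K)+cR_2(K)\big)
\end{equation}
for every $K\in\Kn$. If $n\geq4$, $R_1(K)=1$, and $\delta$ is the Hausdorff distance from $K$ to the nearest unit ball, then also
\begin{equation}\label{eq:hausdorff}
R_j^*(K,\U_N)\leq R_j^*(B_n,\U_N)-c\,\delta^{(n+1)/2}.
\end{equation}
The linear dependence on $R_1-R_2$ and the exponent $(n+1)/2$ are optimal.
\end{theorem}

We do not determine how the constants depend on $n$ and $N$.

\section{Background and preliminaries}\label{sec:prelim}

We refer to \cite{RW} for convex functions, to \cite{SBook} for convex bodies, and to \cite{Gr} for spherical harmonics. The origin is denoted by $o$, and $\ind_K$ is the convex indicator function of $K$.

By \cite[Proposition 5.7]{HM}, we have $q_{\psi,Y}\in\Convc$ if and only if $Y\cap\dom(\Leg\psi)$ positively spans $\Rn$. In this case a finite subset already does so. Moreover, $\Leg q_{\psi,Y}=\Leg\psi$ on $Y$, since $\langle\cdot,y\rangle-\Leg\psi(y)\leq q_{\psi,Y}\leq\psi$ for $y\in Y$. For a function $a$ on $Y$, put $p_a(x)=\sup_{y\in Y}(\langle x,y\rangle-a(y))$. A supremum of sums is at most the sum of the suprema, and hence
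\begin{equation}\label{eq:pa}
p_{(1-t)a+tb}\leq(1-t)\sq p_a\infconv t\sq p_b
\end{equation}
whenever $p_a,p_b\in\Convc$ and $0<t<1$.

The Pr\'ekopa--Leindler inequality states that $\log J$ is concave. We need its sharp stability, in the following special case of \cite[Corollary 1.7]{FHT}.

\begin{lemma}[Figalli, van Hintum and Tiba]\label{le:PL}
Let $\varphi_0,\varphi_1\in{\rm Conv}_{\rm c}(\R^j)$ have positive total mass, and suppose that $J(\frac12\sq(\varphi_0\infconv\varphi_1))\leq(1+\delta)\sqrt{J(\varphi_0)J(\varphi_1)}$. Then $e^{-\varphi_0}/J(\varphi_0)$ has $L^1$ distance at most $C_j\sqrt\delta$ from a translate of $e^{-\varphi_1}/J(\varphi_1)$.
\end{lemma}

Let $\mu_k(Q,\cdot)$ be the area measure of order $k$ of $Q\in\Kn$, normalized so that $\mu_k(B_n,\cdot)=\sigma$. For a polytope $Q$ with normal cones $N(Q,F)$,
\begin{equation}\label{eq:area}
\mu_k(Q,\cdot)=c_{n,k}\sum_F\mathcal H^k(F)\,\mathcal H^{n-1-k}(N(Q,F)\cap\cdot\,),
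\end{equation}
where $F$ runs through the $k$-faces and $c_{n,k}>0$. The Alexandrov--Fenchel inequalities give
\begin{equation}\label{eq:AF}
R_j(P)R_j(Q)^{j-1}\leq\int_{\Sp}h_P\dint\mu_{j-1}(Q,\cdot),
\end{equation}
with equality for $P=Q$. We also use the classical formula
\begin{equation}\label{eq:R2}
R_2(K)^2=\|h_K\|_2^2-\tfrac1{n-1}\|\nabla h_K\|_2^2,
\end{equation}
where $\nabla$ is the spherical gradient. The next lemma is a special case of \cite[Theorem 14.9]{SvH}. For $n=2$ it is the equality case of Minkowski's inequality.

\begin{lemma}[Shenfeld and van Handel]\label{le:SvH}
Let $P,Q$ be $n$-dimensional polytopes, let $2\leq j\leq n$, and let $\mathcal C$ consist of $j-2$ copies of $P$ and $n-j$ copies of $B_n$. If the mixed volumes satisfy $V(Q,P,\mathcal C)^2=V(Q,Q,\mathcal C)V(P,P,\mathcal C)$, then $h_Q=ah_P+\langle z,\cdot\rangle$ on the support of $\mu_{j-2}(P,\cdot)$ for some $a>0$ and $z\in\Rn$.
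\end{lemma}

By \eqref{eq:area}, this support contains all facet normals of $P$.

Finally, let $\Hk$ be the space of spherical harmonics of degree $k$, and let $\pi_k$ be the orthogonal projection onto it, extended to $L^1(\sigma)$. For $g\in L^1(\sigma)$, $f,\tilde f\in\Hk$ and $u\in\Sp$, Schur's orthogonality relations give
\begin{equation}\label{eq:schur}
\int_{\On}g(\vartheta u)\,\langle\tilde f,f\circ\vartheta^{-1}\rangle_{L^2}\dint\vartheta=\frac{\langle\pi_kg,\tilde f\rangle_{L^2}\,f(u)}{\dim\Hk}.
\end{equation}

\section{Proofs of Theorem~\ref{thm:general} and Theorem~\ref{thm:equality}}\label{sec:general}

We approximate the slope set by finite subsets and then apply Jensen's inequality in finite dimensions. For a fixed $Y$, write $q_\vartheta=q_{\psi\circ\vartheta^{-1},Y}$ and $q=q_{\psi_\rot,Y}$.

\subsection{Proof of Theorem~\ref{thm:general}}
Since $\psi_\rot$ is radial, it suffices to treat a single set $Y$. We may assume that $\Phi(q)<\infty$, so that $q\in\Convc$.

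Let $Z\subseteq Y\cap\dom(\Leg\psi_\rot)$ be finite with $\pos(Z)=\Rn$. For $a\in\R^Z$ we have $p_a\in\Convc$, and we put $H(a)=\Phi(p_a)$. By \eqref{eq:pa} and monotonicity, $H$ is quasi-concave in case (a) and concave in case (b). The random vector $X(\vartheta)=(\Leg\psi(\vartheta^{-1}y))_{y\in Z}$ has coordinates that are bounded below. By \eqref{eq:rot}, it is integrable with mean $\bar a=(\Leg\psi_\rot(y))_{y\in Z}$. As $q_\vartheta\geq p_{X(\vartheta)}$, we obtain
\begin{equation}\label{eq:ae}
q_\vartheta\in\Convc\quad\text{and}\quad\Phi(q_\vartheta)\leq H(X(\vartheta))\qquad\text{for almost every }\vartheta.
\end{equation}

Given a real number $b>\Phi(q)$, we can choose $Z$ so that $H(\bar a)=\Phi(q_{\psi_\rot,Z})<b$. If $Y$ is finite, take $Z=Y\cap\dom(\Leg\psi_\rot)$. In general, the set $\{(x,t):\,t<q(x)\}$ is the union of the open halfspaces $\{t<\langle x,y\rangle-\Leg\psi_\rot(y)\}$ with $y\in Y\cap\dom(\Leg\psi_\rot)$, and hence of countably many of them. So there are finite sets $Z_1\subseteq Z_2\subseteq\cdots$ as above for which $q_{\psi_\rot,Z_k}$ increases to $q$. An increasing sequence of continuous functions epi-converges to its supremum. By upper semicontinuity, $Z=Z_k$ works for large $k$.

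For (a), let $b_0=\Phi^*(\psi,\{Y\})$. By \eqref{eq:ae}, $X$ lies almost surely in the convex set $\{H\geq b_0\}$. This set therefore contains $\bar a$, whether or not it is closed. Indeed, otherwise it lies on one side of a hyperplane through $\bar a$, so $X$ lies almost surely in this hyperplane, and we conclude by induction on the dimension. Thus $b_0<b$, which proves (a).

For (b), the function $H$ is concave and upper semicontinuous. It does not take the value $\infty$, since otherwise $H\equiv\infty$. Hence there is an affine function $A\geq H$ with $A(\bar a)<b$. By \eqref{eq:ae}, the upper integral is at most $\int A(X(\vartheta))\dint\vartheta=A(\bar a)<b$. \qed

\begin{remark}
The proof in \cite{HM} uses the upper semicontinuity of $\Phi^*(\cdot,\Y)$, stated in \cite[Proposition 6.8]{HM}. This can fail if there are slopes on the boundary of $\dom(\Leg\psi)$. For $\psi=|\cdot|$, $\psi_k=(1-\frac1k)\psi$ and $Y=\Sp\cup\frac12\Sp$, we have $q_{\psi,Y}=\psi$ but $q_{\psi_k,Y}=\psi/2$ for $k\geq2$, which is a counterexample for $\Phi=\log J$. The argument above does not use that proposition, and so it confirms Theorem~\ref{thm:HM} in these cases too.
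\end{remark}

\subsection{Proof of Theorem~\ref{thm:equality}}
If \eqref{eq:rotor} holds, then $q_\vartheta=q(\cdot-z_\vartheta)$, which gives the sufficiency.

Conversely, suppose that equality holds, so that $\Phi(q_\vartheta)\geq\Phi(q)$ for all $\vartheta$. The function $\chi=\frac12\sq(\psi\infconv\psi_\rot)$ satisfies $\chi_\rot=\psi_\rot$. By \eqref{eq:pa} and \eqref{eq:ae}, for almost every $\vartheta$,
\[
\Phi(q_{\chi\circ\vartheta^{-1},Y})\geq\Phi\big(\tfrac12\sq(q_\vartheta\infconv q)\big)\geq\tfrac12\big(\Phi(q_\vartheta)+\Phi(q)\big)\geq\Phi(q).
\]
Theorem~\ref{thm:general}(b), applied to $\chi$, forces equality throughout for almost every $\vartheta$. For these $\vartheta$, strict concavity shows that $q_\vartheta$ is a translate of $q$. Evaluating the conjugates on $Y$ gives \eqref{eq:rotor}.

An arbitrary $\vartheta$ is a limit of such rotations $\vartheta_k$. By \eqref{eq:rotor}, the numbers $\langle z_{\vartheta_k},y\rangle$ are bounded below for $y$ in a finite positively spanning set. We may therefore assume that $z_{\vartheta_k}\to z$. Lower semicontinuity gives $\Leg\psi(\vartheta^{-1}y)\leq\Leg\psi_\rot(y)+\langle z,y\rangle$ on $Y$. Hence $q_\vartheta\geq q(\cdot-z)$ and $\frac12\sq(q_\vartheta\infconv q)\geq q(\cdot-z/2)$. So $\Phi$ is at most $\Phi(q)$ at both functions. It is also at least $\Phi(q)$, by assumption and concavity. Strict concavity again yields \eqref{eq:rotor}. \qed

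\section{Linear majorants}\label{sec:major}

Fix $n\geq2$, $N\geq n+1$ and $1\leq j\leq n$, and put $\gamma=R_j^*(B_n,\U_N)\geq1$. Polytopes that contain $B_n$ and have bounded $V_j$ are uniformly bounded, so this infimum is attained. Fix a minimizer $U_0=\{u_1,\dots,u_M\}$, with distinct $u_i$ and $M\leq N$, and let $P_0=P(B_n,U_0)$. From now on, $c$ and $C$ denote positive constants that depend only on these fixed data.

\begin{definition}
A \emph{majorant} consists of a set $U=\{v_1,\dots,v_M\}\in\U_N$ and numbers $\lambda_1,\dots,\lambda_M\geq0$ such that
\begin{equation}\label{eq:major}
R_j(P(K,U))\leq\sum\nolimits_i\lambda_ih_K(v_i)\qquad\text{for all }K\in\Kn.
\end{equation}
Its \emph{mass} is $\Lambda=\sum_i\lambda_i$. A \emph{test path} is a family of majorants $(u_i(s),\lambda_i(s))$, real analytic on a closed interval $[0,s_0]$ with $s_0>0$, such that $u_i(0)=u_i$ and $\Lambda(s)=\gamma+O(s^2)$.
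\end{definition}

Orthogonal images of majorants are majorants. Taking points and the ball for $K$, we get
\begin{equation}\label{eq:centered}
\sum\nolimits_i\lambda_iv_i=o\qquad\text{and}\qquad\Lambda\geq\gamma.
\end{equation}
Every test path has $\lambda_1(0)>0$. Otherwise, let $K$ arise from $P_0$ by moving the facet with normal $u_1$ outwards. Then \eqref{eq:major} gives $R_j(K)\leq\gamma=R_j(P_0)$, contrary to the strict monotonicity of $V_j$ on $n$-dimensional bodies.

\subsection{Construction of test paths}
The polytope $P_0$ need not be simple, which is why we work with one-sided deformations.

\begin{lemma}\label{le:analytic}
Let $u_i(s)\in\Sp$ and $b_i(s)\in\R$ be analytic near $0$, with $u_i(0)=u_i$ and $b_i(0)=1$. Put $Q_s=\{x:\,\langle x,u_i(s)\rangle\leq b_i(s)\text{ for all }i\}$. There are analytic functions $\lambda_i$ on some interval $[0,s_0]$ such that $(u_i(s),\lambda_i(s))$ is a majorant and
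\[
\sum\nolimits_i\lambda_i(s)b_i(s)=R_j(Q_s).
\]
If the $u_i(s)$ are constant and the $b_i$ are affine, then $h_{Q_s}$ is affine in $s\in[0,s_0]$.
\end{lemma}

\begin{proof}
For small $s$, the polytopes $Q_s$ are uniformly bounded, and every $u_i(s)$ is a facet normal. The determinant of any $n$ normals either vanishes identically or has no zero in $(0,s_0]$. In the latter case, the intersection point of the corresponding hyperplanes is meromorphic at $0$, and the slack of each constraint at this point has constant sign on $(0,s_0]$ if $s_0$ is small. Hence the face lattice of $Q_s$ is constant on $(0,s_0]$. The vertices are bounded, so they extend analytically to $0$.

Triangulate the faces of $Q_s$ without new vertices, and its normal fan without new rays, in a way that depends only on the face lattice; pulling triangulations will do. Expanding $v\in\Rn$ in the generators of a cone that contains it, we write
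\begin{equation}\label{eq:hat}
v=\sum\nolimits_i\phi_i^s(v)\,u_i(s),\qquad\phi_i^s\geq0.
\end{equation}
Then $h_{Q_s}=\sum_ib_i(s)\phi_i^s$, which gives the last assertion. By subadditivity, the support function of $P(K,\{u_i(s)\})$ is at most $\sum_ih_K(u_i(s))\phi_i^s$. In view of \eqref{eq:AF}, the numbers
\[
\lambda_i(s)=R_j(Q_s)^{1-j}\int_{\Sp}\phi_i^s\dint\mu_{j-1}(Q_s,\cdot)
\]
have the two required properties for $s>0$.

To see that they extend analytically to $0$, we use \eqref{eq:area}. The norm of an analytic vector function is analytic on a small interval $[0,s_0]$, as one sees by factoring out a power of $s$. So the volumes of the faces are analytic. Consider a cone of the triangulation with generators $u_l(s)$, $l\in T$, where $|T|=d$ and $i\in T$. The integral of $\phi_i^s$ over its intersection with $\Sp$ is
\begin{equation}\label{eq:cone}
\Big|\bigwedge\nolimits_{l\in T}u_l(s)\Big|\int_\Delta t_i\,\Big|\sum\nolimits_{l\in T}t_lu_l(s)\Big|^{-d-1}\dint t,
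\end{equation}
where $\Delta=\{t_l\geq0,\ \sum t_l=1\}$ is parametrized by $d-1$ coordinates. Some vertex $x$ of $Q_s$ satisfies $\langle x,u_l(s)\rangle=b_l(s)\geq\frac12$ for all $l\in T$. Thus $|\sum t_lu_l(s)|$ is bounded away from zero, and \eqref{eq:cone} is analytic on $[0,s_0]$. The same then holds for $R_j(Q_s)^j=\sum_ib_i(s)\int\phi_i^s\dint\mu_{j-1}(Q_s,\cdot)>0$, and hence for $\lambda_i$.

If $K$ has interior points, \eqref{eq:major} passes to $s=0$ by continuity. For general $K$, apply it to $K+\delta B_n$ and let $\delta\to0$.
\end{proof}

For a unit vector $e\perp u_1$, the \emph{tilt in direction $e$} is given by $u_1(s)=u_1\cos s+e\sin s$ and $u_i(s)=u_i$ for $i\geq2$.

\begin{lemma}\label{le:tilt}
Every tilt has weights $\lambda_i(s)$ that make it a test path.
\end{lemma}

\begin{proof}
Let $P_s=P(B_n,\{u_i(s)\})$ for small $s$ of either sign. Lemma~\ref{le:analytic} with $b_i=1$ gives weights with $\Lambda(s)=R_j(P_s)$ for $s\geq0$. Since $\Lambda$ is analytic and $P_0$ is a minimizer, it suffices to prove that
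\begin{equation}\label{eq:kink}
V_j(P_s)+V_j(P_{-s})\leq2V_j(P_0)+o(s)\qquad\text{as }s\to0^+.
\end{equation}
For a $j$-dimensional subspace $L$ and a unit vector $y\in L$, let $r_s$ be the radial function at $y$ of the projection $P_s|L$. By Kubota's formula, $V_j(P_s)$ is a constant multiple of the mean of $r_s^j$ over $L$ and $y$. Moreover, $|r_s-r_0|\leq C|s|$, because $(1-C|s|)P_0\subseteq P_s\subseteq(1+C|s|)P_0$.

Let $\xi\in L$ be an outer normal of $P_0|L$ at $r_0y$, with $\langle\xi,y\rangle=1$. For almost every $L$, only one point $x_0\in P_0$ projects to $r_0y$. Indeed, otherwise the direction space $D$ of the face of $P_0$ with normal $\xi$ satisfies both $D\cap L^\perp\neq\{o\}$ and $D^\perp\cap L\neq\{o\}$. For generic $L$, these conditions mean $\dim D>j$ and $\dim D<j$.

Write $\xi=\sum_i\alpha_iu_i$, where $\alpha_i\geq0$ and $\alpha_i=0$ unless $\langle x_0,u_i\rangle=1$. Then $\sum_i\alpha_i=r_0$. Choose $x_s\in P_s$ projecting to $r_sy$. By uniqueness $x_s\to x_0$, and so
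\[
r_s=\sum\nolimits_i\alpha_i\langle x_s,u_i(s)\rangle-\alpha_1\langle x_s,u_1(s)-u_1\rangle\leq r_0-s\alpha_1\langle x_0,e\rangle+o(|s|).
\]
Hence $r_s^j+r_{-s}^j\leq2r_0^j+o(s)$, and Fatou's lemma gives \eqref{eq:kink}.
\end{proof}

\subsection{Test paths detect all spherical harmonics}
Fix $k\geq2$ and an orthonormal basis $e_1,\dots,e_{n-1}$ of $u_1^\perp$. Let $G$ be the Gegenbauer polynomial $C_{k-1}^{n/2}$, normalized by $G(1)=1$. It is classical that $|G|<1$ on $(-1,1)$ and that the functions
\[
f_a(v)=\langle v,e_a\rangle\,G(\langle v,u_1\rangle),\qquad 1\leq a\leq n-1,
\]
belong to $\Hk$. Note that $f_a(u_1)=0$, and that the derivative of $f_a$ at $u_1$ in direction $e_a$ is $1$.

\begin{lemma}\label{le:trace}
Let $v_1=u_1,v_2,\dots,v_n\in\Sp$ be linearly independent, and define $z_a\in\Rn$ by $\langle z_a,v_l\rangle=f_a(v_l)$ for all $l$. Then
\[
\sum_{a=1}^{n-1}\big(1-\langle z_a,e_a\rangle\big)=\sum_{l=2}^n\big(1-G(\langle v_l,u_1\rangle)\big)>0.
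\]
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_n$ be the dual basis, so that $z_a=\sum_{l\geq2}f_a(v_l)w_l$. For $l\geq2$ we have $w_l\perp u_1$, and hence $\sum_a\langle v_l,e_a\rangle\langle w_l,e_a\rangle=\langle v_l,w_l\rangle=1$. This gives the identity. Each term on the right is positive since $v_l\neq\pm u_1$.
\end{proof}

\begin{lemma}\label{le:detect}
For every $k\geq2$, there are a test path, $f\in\Hk$ and $c_k>0$ such that $|\sum_i\lambda_i(s)f(u_i(s))|\geq c_ks$ for all small $s\geq0$.
\end{lemma}

\begin{proof}
Suppose not. By analyticity, every test path and every $f\in\Hk$ then satisfy
\begin{equation}\label{eq:flat}
\sum\nolimits_i\lambda_i(s)f(u_i(s))=O(s^2).
\end{equation}

\emph{The case $j=1$.} Triangulate the normal fan of $P_0$ without new rays, and tilt in direction $e_a$. For small $|s|$ the cones still form a complete simplicial fan. Define $\phi_i^s$ by \eqref{eq:hat} and put $\lambda_i(s)=\int\phi_i^s\dint\sigma$. By subadditivity and \eqref{eq:cone}, this is an analytic family of majorants for both signs of $s$. Its mass has the minimum $\gamma$ at $s=0$, so it is a test path.

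The function $\sum_if_a(u_i(s))\phi_i^s$ is Lipschitz in $s$, uniformly on $\Sp$. On the maximal cone with index set $T$ it equals $\langle z_{a,T}(s),\cdot\rangle$, where $\langle z_{a,T}(s),u_i(s)\rangle=f_a(u_i(s))$ for $i\in T$. Differentiating these equations shows that $\langle z_{a,T}'(0),u_i\rangle$ equals $1-\langle z_{a,T}(0),e_a\rangle$ for $i=1$ and vanishes for the other $i\in T$. Therefore
\[
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\sum_i\lambda_i(s)f_a(u_i(s))=\sum_{T\ni1}\big(1-\langle z_{a,T}(0),e_a\rangle\big)\int_{\Sp\cap\,\pos\{u_i:\,i\in T\}}\phi_1^0\dint\sigma.
\]
By Lemma~\ref{le:trace}, the sum over $a$ is positive. This contradicts \eqref{eq:flat}.

\emph{The case $j\geq2$.} We first show that every $f\in\Hk$ agrees on $U_0$ with a linear function. Put $\beta_i=f(u_i)$, and apply Lemma~\ref{le:analytic} with $u_i(s)=u_i$ and $b_i(s)=1+s\beta_i$. Using the majorant at $s=0$ for $K=Q_s$, we get
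\[
\Lambda(s)+s\sum\nolimits_i\lambda_i(s)\beta_i=R_j(Q_s)\leq\gamma+s\sum\nolimits_i\lambda_i(0)\beta_i.
\]
Thus $\gamma\leq\Lambda(s)\leq\gamma+O(s^2)$, and we have a test path. By \eqref{eq:flat}, the same display now yields $R_j(Q_s)=\gamma+O(s^3)$.

Let $Q=Q_{s_0}$, so that $Q_{ts_0}=(1-t)P_0+tQ$. The polynomial $V_j((1-t)P_0+tQ)$ has no linear or quadratic term. With $\mathcal C$ as in Lemma~\ref{le:SvH} for $P=P_0$, this means
\[
V(P_0,P_0,\mathcal C)=V(Q,P_0,\mathcal C)=V(Q,Q,\mathcal C).
\]
Since $h_Q(u_i)=1+s_0\beta_i$, that lemma gives $\beta_i=\alpha+\langle z,u_i\rangle$ for some $\alpha\in\R$ and $z\in\Rn$. From $\sum_i\lambda_i(0)\beta_i=0$ and \eqref{eq:centered}, we get $\alpha=0$.

In particular, $f_a=\langle z_a,\cdot\rangle$ on $U_0$ for some $z_a$. For the test path of Lemma~\ref{le:tilt} in direction $e_a$, \eqref{eq:centered} gives
\[
\sum\nolimits_i\lambda_i(s)f_a(u_i(s))=\lambda_1(s)\big(f_a(u_1(s))-\langle z_a,u_1(s)\rangle\big).
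\]
Since $\lambda_1(0)>0$, \eqref{eq:flat} implies $\langle z_a,e_a\rangle=1$ for all $a$. This contradicts Lemma~\ref{le:trace}, applied to a basis chosen from $U_0$.
\end{proof}

The following proposition is used in both stability proofs.

\begin{proposition}\label{prop:L1}
Let $0<\eps\leq1$, and let $g\in L^1(\sigma)$ have mean zero. Suppose that for every majorant and almost every $\vartheta\in\On$,
\[
\frac1\Lambda\sum\nolimits_i\lambda_ig(\vartheta v_i)\geq-\eps-n(\Lambda-\gamma).
\]
Then $\|g-\pi_1g\|_1\leq C\sqrt\eps$.
\end{proposition}

\begin{proof}
By \eqref{eq:centered}, we may assume that $\pi_1g=0$. For a test path, the function $A_s(\vartheta)=\sum_i\lambda_i(s)g(\vartheta u_i(s))$ has mean zero. The lower bound therefore implies
\begin{equation}\label{eq:As}
\int_{\On}|A_s|\dint\vartheta\leq C(\eps+s^2),
\end{equation}
with $C$ depending on the path. For the path and the function $f$ of Lemma~\ref{le:detect}, \eqref{eq:schur} gives $s\|\pi_kg\|_2\leq C_k(\eps+s^2)$ for small $s$. Taking for $s$ a small multiple of $\sqrt\eps$, we get
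\begin{equation}\label{eq:low}
\|\pi_kg\|_2\leq C_k\sqrt\eps\qquad\text{for each }k.
\end{equation}

To treat all high degrees at once, let $\omega(\theta)$ be the mean of $|g(v)-g(v')|$ over pairs of unit vectors at angle $\theta\in[0,\pi]$. Fix a test path from Lemma~\ref{le:tilt}. Then
\[
A_s-A_0=\lambda_1(0)\big(g(\vartheta u_1(s))-g(\vartheta u_1)\big)+\sum\nolimits_i(\lambda_i(s)-\lambda_i(0))\,g(\vartheta u_i(s)),
\]
so \eqref{eq:As} gives $\omega(s)\leq C(\eps+s^2+s\|g\|_1)$ for $s\leq s_0$. By the triangle inequality, $\omega(\theta)\leq l\,\omega(\theta/l)$ for every positive integer $l$. With $l=\lceil\pi/(s_0\sqrt\eps)\rceil$, we obtain
\[
\omega(\theta)\leq C(\sqrt\eps+\theta\|g\|_1),\qquad0\leq\theta\leq\pi.
\]
Let $S_kg$ be the convolution of $g$ with the probability kernel proportional to $(1+\langle v,v'\rangle)^k$. The mean angle under this kernel tends to zero as $k\to\infty$. So for a fixed large $k$, independent of $g$ and $\eps$, we have $\|g-S_kg\|_1\leq C\sqrt\eps+\frac12\|g\|_1$. By the Funk--Hecke formula, $S_kg$ is a fixed linear combination of $\pi_0g,\dots,\pi_kg$. Hence $\|S_kg\|_1\leq C\sqrt\eps$ by \eqref{eq:low}, and the assertion follows.
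\end{proof}

\section{Proofs of Theorem~\ref{thm:functions} and Theorem~\ref{thm:bodies}}\label{sec:stab}

The optimality statements are proved in Section~\ref{ss:opt}. We begin with a lemma that compares the two distances in Theorem~\ref{thm:functions}.

\begin{lemma}\label{le:symdiff}
If $K\in\Kn$ and $R_1(K)\leq r$, then $\vol_n(K\triangle rB_n)\leq Cr^{n-1}\|h_K-r\|_1$.
\end{lemma}

\begin{proof}
We may take $r=1$. Put $g=h_K-1$. By Urysohn's inequality, $\vol_n(K\triangle B_n)\leq2\vol_n(B_n\setminus K)$. We may thus assume that $\|g\|_1$ is small, and then $\|g\|_\infty$ is small by Blaschke's selection theorem. In particular $K\supseteq\frac12B_n$, which implies $\vol_n(B_n\setminus K)\leq C\int\dist(x,K)\dint\sigma(x)$.

Let $x\in\Sp\setminus K$, and choose $v\in\Sp$ with $\dist(x,K)=\langle x,v\rangle-h_K(v)$. Then $g(v)=-a^2$, where $a>0$ is given by $a^2=\dist(x,K)+\frac12|x-v|^2$. We claim that $|g|\geq a^2/2$ on a cap of radius $ca$ within distance $Ca$ of $x$.

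Fix a small $\eta>0$. If $g\leq-a^2/2$ on the cap of radius $\eta a$ around $v$, we are done. Otherwise $g(v')>-a^2/2$ for some $v'$ in this cap. Choose $y\in K$ with $\langle y,v'\rangle=h_K(v')$, and put $l=\langle y,\cdot\rangle-1\leq g$. Then $l(v')-l(v)\geq a^2/2$, and the spherical Hessian of $l$ is bounded by $2$. Hence $|\nabla l(v')|\geq a/(2\eta)-\eta a$. If $\eta$ is small enough, then $g\geq l\geq a^2$ on the cap of radius $a$ whose center lies at distance $2a$ from $v'$ in the direction of $\nabla l(v')$. This proves the claim.

It follows that $\sqrt{\dist(x,K)}$ is at most $C$ times the Hardy--Littlewood maximal function of $\sqrt{|g|}$ at $x$. The maximal inequality in $L^2(\sigma)$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:functions}}

\emph{Step 1: Sublevel sets.} After adding a constant and translating, we may assume that $\psi(o)=\min\psi=0$. For $t\geq0$, let $K_t=\{\psi\leq t\}$ and $h(v,t)=h_{K_t}(v)$. The functions $h(v,\cdot)$ and $\rho$ are nonnegative, continuous, nondecreasing and concave. For $\beta>0$ and $v\in\Sp$,
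\begin{equation}\label{eq:conj}
\beta\,\Leg\psi(v/\beta)=\sup\nolimits_{\tau\geq0}\big(h(v,\tau)-\beta\tau\big).
\end{equation}
Now $h(v,\cdot)$ is the infimum of the affine functions of positive slope that lie above it. So $h(v,t)=\inf_{\beta>0}\beta(\Leg\psi(v/\beta)+t)$. It follows that $q_{\psi,Y_U}$, which is nonnegative, has the sublevel sets $P(K_t,U)$. Therefore
\begin{equation}\label{eq:Wstar}
W_j^*(\psi,\Y_N)=V_j(B_n)\inf_{U\in\U_N}\int_0^\infty R_j(P(K_t,U))^je^{-t}\dint t.
\end{equation}
In particular, $W_j^*(\psi_\rot,\Y_N)=V_j(B_n)\gamma^jI$, where $I=\int_0^\infty\rho^je^{-t}\dint t$.

Primes will denote right derivatives. For $t>0$, put
\[
E(v,t)=\sup\nolimits_{\tau\geq0}\big(h(v,\tau)-\rho(t)-\rho'(t)(\tau-t)\big)\geq h(v,t)-\rho(t).
\]
By \eqref{eq:rot}, the mean over $v$ of the right side of \eqref{eq:conj} is $\sup_\tau(\rho(\tau)-\beta\tau)$. By monotone convergence, this also holds for $\beta=0$. Taking $\beta=\rho'(t)$, we obtain
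\begin{equation}\label{eq:Emean}
\int_{\Sp}E(v,t)\dint\sigma(v)=0.
\end{equation}
Thus $R_1(K_t)\leq\rho(t)$, so $\rho$ does not vanish identically. After a dilation, we may assume that $\rho(1)=1$. Since $\rho$ is concave and $o\in K_t$,
\begin{equation}\label{eq:bounds}
\min\{1,t\}\leq\rho(t)\leq\max\{1,t\},\qquad0\leq h(v,t)\leq C\rho(t).
\end{equation}
Let $\nu$ be the measure on $(0,\infty)$ with density $jI^{-1}\rho^{j-1}e^{-t}$. Its total mass $|\nu|$ and the number $I$ lie between $c$ and $C$, and $d_j(\psi)\leq C$. By \eqref{eq:Emean}, the function
\[
g(v)=\int E(v,t)\dint\nu(t)\in(-\infty,\infty]
\]
belongs to $L^1(\sigma)$ and has mean zero.

Let $0<\eps\leq1$ satisfy $W_j^*(\psi,\Y_N)\geq e^{-\eps}W_j^*(\psi_\rot,\Y_N)$. We will show that
\begin{equation}\label{eq:goal}
d_j(\psi)\leq C\sqrt\eps.
\end{equation}
This implies \eqref{eq:functions}, because $d_j$ is bounded and both sides of \eqref{eq:functions} agree when $d_j(\psi)=0$.

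\medskip
\emph{Step 2: A linear upper bound.} A continuous concave function $m\colon[0,\infty)\to[0,\infty)$ defines a function $\varphi_m\in{\rm Conv}_{\rm c}(\R^j)$ with minimum $0$ and sublevel sets $m(t)B_j$. Put
\[
\ell(m)=\log\frac{J(\varphi_m)}{J(\varphi_\rho)}=\log\Big(\frac1I\int_0^\infty m^je^{-t}\dint t\Big).
\]
Given a majorant, let $p_i=\lambda_i/\Lambda$ and $h_i=h(v_i,\cdot)$, and discard the indices with $p_i=0$. For $0<\delta<1$, define
\begin{align*}
m(t)&=\sum\nolimits_ip_ih_i(t),\\
m_1(t)&=\max\Big\{\sum\nolimits_ip_ih_i(t_i):\ t_i\geq0,\ \sum\nolimits_ip_it_i=t\Big\},\\
m_\delta(t)&=\max\{(1-\delta)\rho(\tau_0)+\delta m_1(\tau_1):\ \tau_0,\tau_1\geq0,\ (1-\delta)\tau_0+\delta\tau_1=t\}.
\end{align*}
These functions are continuous, concave and at most $C\rho$. Moreover, $m\leq m_1$ and $\varphi_{m_\delta}=(1-\delta)\sq\varphi_\rho\infconv\delta\sq\varphi_{m_1}$. We claim that
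\begin{equation}\label{eq:chain}
-\eps-j\log(\Lambda/\gamma)\leq\ell(m)\leq\ell(m_1)\leq2\ell(m_{1/2})\leq\sum\nolimits_ip_ig(v_i).
\end{equation}

The first inequality follows from \eqref{eq:major} and \eqref{eq:Wstar}, and the second is clear. By the Pr\'ekopa--Leindler inequality, $\ell(m_\delta)/\delta$ is nonincreasing on $(0,1]$, which gives the third. For the last one, we may assume that $\bar E=\sum_ip_iE(v_i,\cdot)$ is $\nu$-integrable. For all $\tau\geq0$ we have
\[
\rho(\tau)\leq\rho(t)+\rho'(t)(\tau-t),\qquad m_1(\tau)\leq\rho(t)+\rho'(t)(\tau-t)+\bar E(t).
\]
Hence $(1-\delta)\rho\leq m_\delta\leq\rho+\delta\bar E$, and
\[
\frac{\ell(m_\delta)}\delta\leq\frac1{\delta I}\int_0^\infty(m_\delta^j-\rho^j)e^{-t}\dint t\leq\frac jI\int_0^\infty m_\delta^{j-1}\bar E\,e^{-t}\dint t.
\]
As $\delta\to0$, the right side tends to $\int\bar E\dint\nu$ by dominated convergence. This proves \eqref{eq:chain}.

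Since $\log(\Lambda/\gamma)\leq\Lambda-\gamma$, Proposition~\ref{prop:L1} applies and gives
\begin{equation}\label{eq:glin}
\|g-\pi_1g\|_1\leq C\sqrt\eps.
\end{equation}

\medskip
\emph{Step 3: The difference $h(v,t)-\rho(t)$ is nearly independent of $t$.} Take the weights $\lambda_i(0)$ of a fixed test path and $v_i=\vartheta u_i$, where $\vartheta\in\On$. Then $\Lambda=\gamma$ and $p_1>0$. Put $\eta=2\eps+\sum_ip_ig(\vartheta u_i)$. Its mean over $\vartheta$ is $2\eps$. By \eqref{eq:chain}, we have $\eta\geq\eps$, and the numbers $\ell(m)$, $\ell(m_1)$ and $2\ell(m_{1/2})$ lie in $[-\eta,\eta]$. With $F=h_1-m$, we claim that
\begin{equation}\label{eq:parallel}
\int|m-\rho|\dint\nu\leq C\sqrt\eta\qquad\text{and}\qquad\int|F-F(1)|\dint\nu\leq C\sqrt\eta.
\end{equation}

By \eqref{eq:bounds}, we may assume that $\eta\leq1$. Then
\begin{equation}\label{eq:gap}
\int_0^\infty(m_1^j-m^j)e^{-t}\dint t\leq C\eta.
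\end{equation}
By Lemma~\ref{le:PL} and $|\ell(m_1)|\leq\eta$, a translate of $e^{-\varphi_{m_1}}$ is within $C\sqrt\eta$ of $e^{-\varphi_\rho}$ in $L^1(\R^j)$. Comparing the volumes of level sets gives $\int|m_1^j-\rho^j|e^{-t}\dint t\leq C\sqrt\eta$. Together with \eqref{eq:gap} and $|m-\rho|\rho^{j-1}\leq|m^j-\rho^j|$, this proves the first part of \eqref{eq:parallel}.

For the second part, let $a_1=1-p_1$ and $a_i=-p_1$ for $i\geq2$. Then $\sum_ip_ia_i=0$ and $\sum_ip_ia_ih_i=p_1F$. For $|s|\leq\frac12$, the choice $t_i=(1+sa_i)t$ gives $m_1(t)\geq m(t)+sp_1tF'(t)-r_s(t)$, where
\[
r_s(t)=\sum\nolimits_ip_i\big(h_i(t)+sa_ith_i'(t)-h_i((1+sa_i)t)\big)\geq0.
\]
Let $\zeta(t)=(1+t)^{j-1}e^{-t}$. By \eqref{eq:bounds}, the function
\[
b\mapsto\int_0^\infty h_i(bt)\zeta(t)\dint t=\frac1b\int_0^\infty h_i(t)\zeta(t/b)\dint t
\]
has second derivative bounded by $C$ on $[\frac12,\frac32]$. Taylor's formula at $b=1$ shows that $\int r_s\zeta\dint t\leq Cs^2$. Now multiply the inequality $sp_1t|F'|\leq m_1-m+r_s+r_{-s}$ by $m^{j-1}e^{-t}\leq C\zeta$ and integrate. With $s=\sqrt\eta/2$ and \eqref{eq:gap}, we get
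\[
\int_0^\infty t|F'|\,m^{j-1}e^{-t}\dint t\leq C\sqrt\eta.
\]
Concavity gives $0\leq th_i'\leq h_i$, so $t|F'|\leq C\rho$. Also, $\rho|\rho^{j-1}-m^{j-1}|\leq C\rho^{j-1}|\rho-m|$. The first part of \eqref{eq:parallel} therefore allows us to change the weight, and $\int t|F'|\dint\nu\leq C\sqrt\eta$.

Finally, $\rho$ is nondecreasing and $\rho(t)/t$ is nonincreasing. So both $\nu((0,t])$ for $t\leq1$ and $\nu([t,\infty))$ for $t\geq1$ are at most $Ct\rho(t)^{j-1}e^{-t}$. By Fubini's theorem, $\int|F-F(1)|\dint\nu\leq C\int t|F'|\dint\nu$. This proves \eqref{eq:parallel}.

\medskip
\emph{Step 4: Conclusion.} Let $\bar g(v)=|\nu|^{-1}\int(h(v,t)-\rho(t))\dint\nu(t)$. By \eqref{eq:parallel}, the function $h(\vartheta u_1,\cdot)-\rho$ is within $C\sqrt\eta$ of a constant in $L^1(\nu)$, and hence within $2C\sqrt\eta$ of $\bar g(\vartheta u_1)$. Integrating over $\vartheta$ gives
\[
\iint|h(v,t)-\rho(t)-\bar g(v)|\dint\nu(t)\dint\sigma(v)\leq C\sqrt\eps.
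\]
Since $g\geq|\nu|\bar g$ and $g$ has mean zero, \eqref{eq:parallel} also gives
\[
\big\|g-|\nu|\bar g\big\|_1=\int_{\On}\int(\rho-m)\dint\nu\dint\vartheta\leq C\sqrt\eps.
\]
Write $\pi_1g=|\nu|\langle z,\cdot\rangle$. The last two estimates and \eqref{eq:glin} yield
\[
j\,d_j(\psi)\leq\iint|h(v,t)-\rho(t)-\langle z,v\rangle|\dint\nu(t)\dint\sigma(v)\leq C\sqrt\eps,
\]
which is \eqref{eq:goal}. The assertion for $j=n$ follows from Lemma~\ref{le:symdiff}, because the $L^1$ distance between $e^{-\psi(\cdot+z)}$ and $e^{-\psi_\rot}$ equals $\int_0^\infty\vol_n((K_t-z)\triangle\rho(t)B_n)e^{-t}\dint t$. \qed

\subsection{Proof of Theorem~\ref{thm:bodies}}
Since $R_j^*(\cdot,\U_N)$ is increasing, approximation from outside allows us to assume that $h_K$ is smooth. We may also assume that $R_1(K)=1$ and that the Steiner point of $K$ is $o$. Then $K\subseteq CB_n$, and $g=h_K-1$ satisfies $\pi_0g=\pi_1g=0$. Let $0<\eps\leq1$ satisfy $R_j^*(K,\U_N)\geq\gamma-\eps$. We will show that
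\begin{equation}\label{eq:H1}
\|g\|_2^2+\|\nabla g\|_2^2\leq C\eps.
\end{equation}

Every majorant satisfies
\begin{equation}\label{eq:bodymajor}
\sum\nolimits_i\lambda_ig(\vartheta v_i)+\eps+\Lambda-\gamma\geq0\qquad\text{for all }\vartheta\in\On.
\end{equation}
So Proposition~\ref{prop:L1} gives $\|g\|_1\leq C\sqrt\eps$.

Fix a test path from Lemma~\ref{le:tilt} in a direction $e$, with $s_0\leq1$, and write $\lambda_i=\lambda_i(0)$. Let $O_s$ be the rotation in the plane of $u_1$ and $e$ with $O_su_1=u_1(s)$. Put
\[
F(\vartheta)=\eps+\sum\nolimits_i\lambda_ig(\vartheta u_i),\qquad g_i(s)=g(\vartheta O_su_i).
\]
Then $0\leq F\leq C$, and $F$ has mean $\eps$. Since $1+g_i(s)=\max_{x\in K}\langle x,\vartheta O_su_i\rangle$, we have $|g_i'|\leq C$ and $g_i''\geq-C$. Let dots denote derivatives of $s\mapsto F(\vartheta O_s)$ at $0$. Integration by parts gives
\[
\int_{\On}\dot F^2\dint\vartheta=-\int_{\On}F\ddot F\dint\vartheta\leq C\eps.
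\]
By the Hardy--Littlewood inequality on each circle $s\mapsto\vartheta O_s$, the maximal function $\mathcal M(\vartheta)=\sup_{0<s\leq1}\frac1s\int_0^s|\dot F(\vartheta O_\tau)|\dint\tau$ satisfies $\int\mathcal M^2\dint\vartheta\leq C\eps$.

We now use the lower bounds $g_i''\geq-C$ for $i\geq2$ to bound $g_1$ from above. For $0<s\leq s_0$,
\[
\lambda_1\big(g_1(s)-g_1(0)-sg_1'(0)\big)\leq F(\vartheta O_s)-F(\vartheta)-s\dot F(\vartheta)+Cs^2\leq2s\mathcal M(\vartheta)+Cs^2.
\]
On the other hand, \eqref{eq:bodymajor} for the test path gives
\[
0\leq F(\vartheta)+\lambda_1\big(g_1(s)-g_1(0)\big)+Cs\sum\nolimits_i|g_i(0)|+Cs^2.
\]
Combine these inequalities and take $s=c\sqrt{F(\vartheta)}$, or let $s\to0$ if $F(\vartheta)=0$. This yields
\[
-\lambda_1g_1'(0)\leq C\sqrt{F(\vartheta)}+2\mathcal M(\vartheta)+C\sum\nolimits_i|g(\vartheta u_i)|.
\]
The negative part of $g_1'(0)=\langle\nabla g(\vartheta u_1),\vartheta e\rangle$ has mean square $\|\nabla g\|_2^2/(2n-2)$ over $\On$. Hence $\|\nabla g\|_2^2\leq C(\eps+\|g\|_2^2)$. Expansion in spherical harmonics shows that $\|g\|_2^2\leq\theta\|\nabla g\|_2^2+C_\theta\|g\|_1^2$ for every $\theta>0$. Choosing $\theta$ small, we obtain \eqref{eq:H1}.

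By \eqref{eq:R2}, we have $1-R_2(K)\leq1-R_2(K)^2\leq C\eps$. Next, let $n\geq4$ and $a=\|g\|_\infty\geq\delta$. The second derivative of $g$ along great circles is at least $-C$, so $|\nabla g|\leq C\sqrt a$. Thus $|g|\geq a/2$ on a cap of radius $c\sqrt a$. With $p=2(n-1)/(n-3)$, Sobolev's inequality and \eqref{eq:H1} give $a^{(n+1)/2}\leq C\|g\|_p^2\leq C\eps$.

The deficit $\gamma-R_j^*(K,\U_N)$ is nonnegative by Theorem~\ref{thm:S}. If it is at most $1$, these estimates prove \eqref{eq:bodies} and \eqref{eq:hausdorff}. Otherwise both inequalities hold for small $c$, since $\delta\leq C$. \qed

\section{Examples}\label{sec:ex}

\subsection{The hypotheses of Theorem~\ref{thm:general}}\label{ss:hyp}
In each of the following examples, exactly one hypothesis is violated and \eqref{eq:main} fails.

\emph{Semicontinuity.} Let $\Phi(\varphi)=0$ if $\Leg\varphi$ is bounded on $B_n$, and $\Phi(\varphi)=1$ otherwise. This functional is concave and monotone decreasing. Take $\Y=\{\Rn\}$ and $\Leg\psi(y)=(1+y_1)^{-1/4}+\ind_{B_n}(y)$, a function used in \cite[Remark 5.9]{HM}. Since $(1+y_1)^{-1/4}$ is integrable on $\Sp$, the radial convex function $\Leg\psi_\rot$ is bounded on $B_n$. The two sides of \eqref{eq:main} are $1$ and $0$.

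\emph{Monotonicity.} The functional $\Phi(\varphi)=\min\varphi=-\Leg\varphi(o)$ is continuous and concave. Take $\Y=\{\Sp\}$ and $\Leg\psi(y)=y_1^2$. Then $q_{\psi,\Sp}(x)\geq|x_2|\geq0$, whereas $q_{\psi_\rot,\Sp}(x)=|x|-1/n$.

\emph{Quasi-concavity.} Let $\Phi(\varphi)$ be the diameter of $\{\varphi\leq0\}$, or $0$ if this set is empty. Take $\Y=\{\Rn\}$ and $\psi=\ind_K$ for a segment $K$.

\subsection{Optimality of the exponents}\label{ss:opt}
Let $e\in\Sp$, and let $\delta>0$ be small. Let $\psi$ have the sublevel sets $\sqrt t\,(B_n+\delta e)$, $t\geq0$. Then $\Leg\psi(y)=\frac14(|y|+\delta\langle e,y\rangle)^2$, so $\rho(t)^2=(1+\delta^2/n)t$. By \eqref{eq:Wstar},
\[
W_j^*(\psi,\Y_N)=(1+\delta^2/n)^{-j/2}\,W_j^*(\psi_\rot,\Y_N).
\]
For every $z$, the centers $\delta\sqrt t\,e$ have distance at least $c\delta$ from $z$ throughout one of the intervals $[1,2]$ and $[3,4]$. Hence both distances in Theorem~\ref{thm:functions} are at least $c\delta$, and the exponent $2$ cannot be lowered.

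Next, let $K$ be the convex hull of $B_n$ and $(1+\delta)e$. Then $0<R_1(K)-1\leq C\delta^{(n+1)/2}$. Since $K\supseteq B_n$,
\[
\gamma R_1(K)-R_j^*(K,\U_N)\leq\gamma(R_1(K)-1).
\]
The widths of $K$ vary by $\delta$, so its Hausdorff distance from every ball is at least $\delta/4$. Moreover, $h_K=1$ on the support of $\mu_1(K,\cdot)$, so $R_2(K)^2=R_1(K)$. This gives $R_1(K)-1\leq2(R_1(K)-R_2(K))$. Thus both estimates in Theorem~\ref{thm:bodies} have the optimal order.

\subsection{Limits of uniqueness}
In Theorem~\ref{thm:functions}, the $N$ rays cannot be replaced by $N$ slopes. Let $\Y$ consist of all sets of at most $N$ points, which is the setting of \cite[Theorem 9.5]{HM}. Let $\Leg\psi_0=|\cdot|^2+\ind_{B_n}$. By compactness and Fatou's lemma, $J^*(\psi_0,\Y)$ is attained at some $Y\subseteq B_n$. Choose a small ball inside $B_n$ that misses the origin and the centered spheres through the points of $Y$. Obtain $\Leg\psi$ from $\Leg\psi_0$ by adding a nonzero, nonnegative smooth function supported in this ball, small enough to preserve convexity. Then $\psi$ is not a translate of a radial function. However, $\psi\leq\psi_0$, and so
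\[
J^*(\psi,\Y)\geq J(q_{\psi_0,Y})=J(q_{\psi_\rot,Y})\geq J^*(\psi_\rot,\Y).
\]
Hence equality holds in \eqref{eq:main}.

Finally, for the family $\U_N$, strict concavity and rigid motion invariance of $\Phi$ do not suffice to single out the ball. Let $\Phi_1(K)$ be the least sum of the widths of $K$ in $n$ orthogonal directions, and put $\Phi=\Phi_1+\eta\vol_n^{1/n}$ with $\eta>0$. On $n$-dimensional bodies, $\Phi$ is strictly increasing, and it is strictly concave up to homothety. Let $K=K'+\frac12B_n$, where $K'$ has constant width $1$ and is not a ball.

Suppose that $P\supseteq K$ has at most $2n$ facets and that $\Phi_1(P)\leq2n+\delta$, with $\delta>0$ small. After a rigid motion, $K$ is inscribed in $[-1,1]^n$ and $P\subseteq[-1-\delta,1+\delta]^n$. Let $x$ be the point where $K$ touches the facet of the cube with normal $e$. Some facet of $P$ separates $x+2\delta e$ from the ball $x-\frac12e+\frac12B_n\subseteq K$, so its normal is within $C\sqrt\delta$ of $e$. The $2n$ facets found in this way are all the facets of $P$, and only one of them comes within distance $\frac14$ of $x$. The inclusion of $P$ in the larger cube now improves $C\sqrt\delta$ to $C\delta$. Hence $P\supseteq(1-C\delta)[-1,1]^n$.

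For small $\eta$, it follows that $\Phi(P)\geq2n+2\eta=\Phi([-1,1]^n)$ for all polytopes $P\supseteq K$ with at most $2n$ facets. So $K$ gives equality in Theorem~\ref{thm:S} for $\U_{2n}$.

\end{document}
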